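\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}

\title{A short proof of the circle flow theorem for almost periodic parabolic equations on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a spatially inhomogeneous minimal set for the equation
\[
u_t=u_{xx}+f(t,u,u_x),\qquad x\in S^1=\R/2\pi\mathbb Z,
\]
with $f$ almost periodic in $t$. Shen, Wang and Zhou proved that $M$ embeds residually into an almost automorphically forced circle flow, and that all of $M$ embeds into an almost periodically forced circle flow when its center space is one-dimensional. We give a short proof of both statements which uses no Floquet bundles, invariant manifolds or invariant foliations. The first follows from the zero number, an intermediate value argument and Baire's theorem. The second comes down to the fact that any three solutions of a linear equation have a nontrivial combination with a multiple zero.
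\end{abstract}

\section{Introduction}

This paper concerns the recurrent solutions of
\begin{equation}\label{eq}
u_t=u_{xx}+f(t,u,u_x),\qquad x\in S^1=\R/2\pi\mathbb Z.
\end{equation}
As in \cite{SWZ}, the function $f(t,u,p)$ is of class $C^3$, and its derivatives of order $0$ to $3$ are almost periodic in $t$, uniformly on compact sets of $(u,p)$.

Write $f\cdot\tau=f(\cdot+\tau,\cdot,\cdot)$. The hull $H(f)$ is the closure of these translates in the compact open topology. Let $(X,\|\cdot\|)$ be a fractional power space of $-\partial_x^2$ on $L^2(S^1)$ with $H^2(S^1)\hookrightarrow X\hookrightarrow C^1(S^1)$. For $g\in H(f)$ and $u\in X$, let $\varphi(t,\cdot;u,g)$ be the solution of
\begin{equation}\label{eqg}
u_t=u_{xx}+g(t,u,u_x)
\end{equation}
with initial value $u$. Then $\Pi^t(u,g)=(\varphi(t,\cdot;u,g),g\cdot t)$ is a local skew-product semiflow on $X\times H(f)$. It commutes with the shifts $\sigma_au=u(\cdot+a)$. We put $\Sigma u=\{\sigma_au:a\in\R\}$.

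For autonomous $f$, Massatt \cite{Mas} and Matano \cite{Mat} showed that every $\omega$-limit set consists of shifts of one profile. For time-periodic $f$, Sandstede and Fiedler \cite{SF} placed every $\omega$-limit set in a linear flow on a two-torus. For almost periodic $f$ and separated boundary conditions, Shen and Yi \cite{SY1,SY2} proved that minimal sets are almost $1$-covers of $H(f)$, and that hyperbolic ones are $1$-covers.

The corresponding result on the circle is the main theorem of Shen, Wang and Zhou \cite[Theorem 3.1]{SWZ}. Let $M$ be a spatially inhomogeneous minimal set, with center space $V^c$ and unstable space $V^u$. We prove the theorem in the following form.

\medskip
\noindent$\bullet$ {\it Over a residual invariant set $Y_0\subset H(f)$, each fiber of $M$ lies in one circle $\Sigma u_g$, and the motion along these circles has almost automorphic speed (Theorem \ref{aa}).}

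\medskip
\noindent$\bullet$ {\it If $\dim V^c=1$, then $Y_0=H(f)$ and the speed is almost periodic (Theorem \ref{ap}).}

\medskip
In \cite{SWZ} the first statement requires that $\dim V^c=1$, or that $\dim V^c=2$ and $\dim V^u$ is odd. The proof there matches the Sacker--Sell bundles with the Floquet bundles of Chow, Lu and Mallet-Paret \cite{CLM}. It then estimates zero numbers on local invariant manifolds by means of a stable foliation, and applies the theory of order preserving skew-product flows \cite{SY3}. The same authors later removed the dimension hypothesis from the first statement \cite{SWZ3}, using a relation between zero numbers and exponential bounds that comes from Floquet theory. For the second statement, the proofs known to us \cite{SWZ,SWZ2} use both Floquet theory and invariant manifolds.

None of these tools is needed below. We quote only interior parabolic estimates, Angenent's zero number theorem, and the spectral splitting that defines $V^c$. For the first statement, we observe that a minimal set of pairs $(u,v)$ contains a pair with $\max u=\max v$, and is therefore the graph of a shift. This gives both the constancy of the zero number on $M$ and the residual set. For the second, we rescale the difference of two solutions at their times of closest approach. This produces a stable and an unstable solution of the variational equation, each with as many zeros as $u_x$. Some combination of the three has a multiple zero although its zero number cannot drop.

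Several ingredients are borrowed. Comparing a solution with its shifts goes back to \cite{Mas,Mat,SF}. Ordering the fibers by $\max u$, using connectedness in the shift, and the formula for the speed all come from \cite{SWZ}. The proof of Lemma 3.8 there also shows that any two orbits in a fiber accumulate on a common circle. Lemma \ref{const} below is the constancy lemma of \cite{SWZ3}, with a direct proof; see \cite{CZZ} for a recent related result on Birkhoff centers. Obtaining a $1$-cover by excluding pairs that are proximal in both time directions is the strategy of \cite{SY1}. Lemma \ref{back} combines a change of variables from \cite{CLM} with the cone inequality of inertial manifold theory \cite{MS}; for autonomous equations see Romanov \cite{R} and Kostianko and Zelik \cite{KZ}. Finally, reading off zero numbers from dominant terms as $t\to\pm\infty$ is familiar from the transversality proofs of Henry \cite{H2} and Angenent \cite{A1}.

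Section 2 collects the standard facts. Sections 3 and 4 prove the two statements. Section 5 recovers, by the same arguments, the covering results of \cite{SWZ} for homogeneous minimal sets, hyperbolic minimal sets and reflection symmetric equations.

\section{Notation and preliminaries}

\subsection{Compact flows and almost automorphic functions}

Let $K\subset X\times H(f)$ be compact and invariant, that is, $\Pi^tK=K$ for $t\ge0$. By backward uniqueness, $\Pi^t$ extends to a flow on $K$. For $\omega=(u,g)\in K$ and $t\in\R$ we write $\omega\cdot t=\Pi^t\omega=(u(t),g\cdot t)$, and $u(t,x)=u(t)(x)$. We set
\[
K_g=\{u:(u,g)\in K\},\qquad K^{(2)}=\{(u,v,g):u,v\in K_g\}.
\]
The set $K^{(2)}$ is compact and carries the flow $(u(t),v(t),g\cdot t)$. The set $\Sigma K=\{(\sigma_au,g):(u,g)\in K,\ a\in\R\}$ is again compact and invariant.

In a compact flow, every nonempty closed invariant set contains a minimal set. A minimal set is connected, and each of its forward and backward half-orbits is dense in it. A continuous map from a compact flow to a minimal flow that commutes with the flows is onto. The flow on $H(f)$ is minimal.

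A continuous function $\psi:\R\to\R$ is {\it almost automorphic} if every real sequence has a subsequence $(t_n)$ for which $\tilde\psi(t)=\lim\psi(t+t_n)$ exists and $\tilde\psi(t-t_n)\to\psi(t)$, for each $t$. Since $f$ is almost periodic, convergence in $H(f)$ is uniform in $t\in\R$. Thus $g\cdot t_n\to h$ implies $h\cdot(-t_n)\to g$, and $t\mapsto F(g\cdot t)$ is almost periodic for every continuous $F:H(f)\to\R$.

\subsection{Linear equations and the zero number}

With each $(u,v,g)\in K^{(2)}$ we associate the linear equation
\begin{equation}\label{lin}
w_t=w_{xx}+A(t,x)w_x+B(t,x)w,
\end{equation}
whose coefficients, evaluated along $u(t,x)$ and $v(t,x)$, are
\[
(A,B)=\int_0^1(g_p,g_u)\big(t,(1-s)u+sv,(1-s)u_x+sv_x\big)\,ds.
\]
By a {\it solution} of \eqref{lin} we always mean a classical solution on $\R\times S^1$. The difference $v(t)-u(t)$ is one. When $v=u$, \eqref{lin} is the {\it variational equation along} $(u,g)$, and $u_x(t)$ is a solution.

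Fix $0<\beta<1$. The interior $L^p$ and Schauder estimates \cite{LSU}, applied to \eqref{eqg} and its $x$-derivative, bound $u$ and $u_x$ in $C^{1+\beta/2,2+\beta}(\R\times S^1)$, uniformly on $K$. In particular, convergence in $K$ implies convergence in $C^3(S^1)$. Moreover, $A$, $B$ and their first derivatives are bounded uniformly on $K^{(2)}$, and $A,B$ depend continuously on $(u,v,g)$ in the compact open topology. The same estimates give a constant $C=C(K)$ such that every solution of \eqref{lin} satisfies
\begin{equation}\label{smooth}
\|w\|_{C^{1+\beta/2,2+\beta}([t,t+1]\times S^1)}\le C\|w(t-1)\|_2,
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(S^1)$.

Let $z(\psi)$ be the number of zeros of $\psi$ on $S^1$.

\begin{lemma}[Angenent \cite{A2}]\label{sturm}
If $w\not\equiv0$ solves \eqref{lin}, then $z(w(t))$ is finite and nonincreasing in $t$. If $w(t_0)$ has a multiple zero, then $z(w(t_1))>z(w(t_2))$ whenever $t_1<t_0<t_2$.
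\end{lemma}

Let $\Z_n\subset C^1(S^1)$ consist of the functions with exactly $n$ zeros, all simple. These sets are open, pairwise disjoint, and invariant under shifts and multiplication by nonzero constants. We say that $w$ has {\it type $n$} if $w(t)\in\Z_n$ for all $t\in\R$.

\begin{lemma}\label{type}
Let $w\not\equiv0$ solve \eqref{lin}.
\begin{itemize}
\item[\rm(i)] If $\{t:w(t)\in\Z_n\}$ is unbounded above and below, then $w$ has type $n$.
\item[\rm(ii)] If each $w_j$ has type $n$ and $w_j(t)\to w(t)$ in $C^1$ for every $t$, then $w$ has type $n$.
\item[\rm(iii)] If $w(t)=F(e\cdot t)$, where $e$ is a point of a compact minimal flow $E$ and $F:E\to C^1(S^1)$ is continuous, then $w$ has type $n$ for some $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{sturm} gives (i). It also shows that $w(t)\in\bigcup_k\Z_k$ outside a discrete set of times. In (ii), $w(t)\in\Z_k$ forces $k=n$ because $\Z_k$ is open, so (i) applies. In (iii), some open set $F^{-1}(\Z_n)$ is nonempty. The orbit of $e$ visits it at arbitrarily large positive and negative times, so (i) applies again.
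\end{proof}

\subsection{Invariant subspaces}\label{split}

This subsection is not used in Section 3. Let $M$ be a minimal set, and let $\Psi(t,\omega)$ be the evolution operator on $X$ of the variational equation along $\omega\in M$. The Sacker--Sell decomposition \cite{CL,SS} is
\[
X=V^s(\omega)\oplus V^c(\omega)\oplus V^u(\omega).
\]
Here $V^c$ belongs to the spectral interval containing $0$, and is $\{0\}$ if there is none. The spaces $V^s$ and $V^u$ belong to the remaining negative and positive spectrum. The three projections are continuous in $\omega$ and commute with $\Psi$. There are $C,\gamma>0$ such that, for $t\ge0$,
\[
\|\Psi(t,\omega)\psi\|\le Ce^{-\gamma t}\|\psi\|\ \text{ on }V^s(\omega),\qquad
\|\Psi(t,\omega)\psi\|\ge C^{-1}e^{\gamma t}\|\psi\|\ \text{ on }V^u(\omega).
\]
We use only these properties, so the spectrum may equally be taken over $\Sigma M$.

Each solution of the variational equation thus splits into three solutions, $w=w^s+w^c+w^u$. Unless the component in question vanishes identically,
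\begin{equation}\label{rates}
\begin{aligned}
&\|w^s(t)\|\to0, &&\|w^u(t)\|\to\infty &&\text{as }t\to+\infty,\\
&\|w^s(t)\|\to\infty, &&\|w^u(t)\|\to0 &&\text{as }t\to-\infty.
\end{aligned}
\end{equation}
In particular, the bounded solution $u_x(t)$ lies in $V^c(\omega\cdot t)$.

\section{Almost Automorphically Forced Circle Flows}

Let $M$ be a minimal set. For each $a$, the set $\{(u,g)\in M:\sigma_au=u\}$ is closed and invariant, hence empty or equal to $M$. So all elements of $M$ have the same spatial periods. In this section and the next, $M$ is {\it spatially inhomogeneous}: its elements are nonconstant. They then have a common least period $L>0$, and we put $\mathcal S^1=\R/L\mathbb Z$.

\begin{theorem}\label{aa}
There are a residual invariant set $Y_0\subset H(f)$ and a continuous map $Y_0\ni g\mapsto u_g\in X$ such that, for every $g\in Y_0$, we have $M_g\subset\Sigma u_g$ and
\begin{equation}\label{wave}
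\varphi(t,x;u_g,g)=u_{g\cdot t}(x+c^g(t)),\qquad t\in\R.
\end{equation}
Here $c^g:\R\to\mathcal S^1$ is of class $C^1$ and $\dot c^g$ is almost automorphic. The part of $M$ over $Y_0$ is topologically conjugate to an invariant subset of the circle flow $(c,g)\mapsto(c+c^g(t),g\cdot t)$ on $\mathcal S^1\times Y_0$.
\end{theorem}

The proof rests on two lemmas. Write $m(u)=\max_{S^1}u$.

\begin{lemma}\label{pair}
If $E\subset M^{(2)}$ is minimal, then $v\in\Sigma u$ for all $(u,v,g)\in E$.
\end{lemma}

\begin{proof}
Both projections of $E$ to $M$ are onto. Hence $m(u)$ attains the value $\max_Mm$ somewhere on $E$, and so does $m(v)$. Since $E$ is connected, $m(u)=m(v)$ at some $(u,v,g)\in E$. Choose $a$ so that $\sigma_av$ and $u$ have a common maximum point. This point is a multiple zero of $\sigma_av-u$, so $\sigma_av=u$ by Lemma \ref{type}(iii). The last relation is closed and invariant, and therefore holds throughout $E$.
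\end{proof}

\begin{lemma}\label{const}
There is an integer $N$ such that $v(t)-u(t)$ has type $N$ for all $(u,v,g)\in(\Sigma M)^{(2)}$ with $u\ne v$, and $u_x(t)$ has type $N$ for all $(u,g)\in\Sigma M$.
\end{lemma}

\begin{proof}
For $(u,g)\in M$ and $0<a<L$, Lemma \ref{type}(iii) puts $\sigma_au-u$ in some $\Z_N$. As $M\times(0,L)$ is connected, $N$ is independent of $u$, $g$ and $a$.

Let $(u,v,g)\in M^{(2)}$. Its $\omega$-limit and $\alpha$-limit sets contain minimal sets. By Lemma \ref{pair} they contain points $(u^+,\sigma_{b^+}u^+,g^+)$ and $(u^-,\sigma_{b^-}u^-,g^-)$, respectively. If $a\in\mathcal S^1\setminus\{-b^+,-b^-\}$, then as $t\to\pm\infty$ the solution $\sigma_av(t)-u(t)$ accumulates at
\[
\sigma_{a+b^\pm}u^\pm-u^\pm\in\Z_N.
\]
So it has type $N$ by Lemma \ref{type}(i). By Lemma \ref{type}(ii) the same holds for the excluded values of $a$, provided $\sigma_av\neq u$, and for $u_x(t)=\lim_{a\to0}(\sigma_au(t)-u(t))/a$. A common shift extends both conclusions to $\Sigma M$.
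\end{proof}

In particular, two elements of $(\Sigma M)_g$ that attain the same maximum at the same point are equal. Together with the simplicity of the zeros of $u_x$, this gives, for $u,v\in(\Sigma M)_g$:
\begin{itemize}
\item[(a)] $m(u)=m(v)$ if and only if $v\in\Sigma u$;
\item[(b)] $u$ has exactly one maximum point $x_*(u)$ in $\mathcal S^1$, and $u_{xx}(x_*(u))\ne0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{aa}]
{\it The residual set.} Define
\[
d(g)=\max_{M_g}m-\min_{M_g}m,\qquad Y_0=\{g\in H(f):d(g)=0\}.
\]
By (a), $g\in Y_0$ exactly when $M_g$ lies in one circle $\Sigma u$. Hence $Y_0$ is invariant. Since $M$ is compact, $d$ is upper semicontinuous, so the sets $\{d<\varepsilon\}$ are open. By Baire's theorem it suffices to show that they are dense.

Fix $g$ and choose $u,v\in M_g$ with $d(g)=m(v)-m(u)$. By (a), the maxima of two solutions starting in $M_g$ agree either always or never. Their order is therefore preserved, and
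\[
d(g\cdot t)=m(v(t))-m(u(t)),\qquad t\in\R.
\]
Let $E$ be a minimal subset of the $\omega$-limit set of $(u,v,g)$. Every $h\in H(f)$ is the base point of some element of $E$. By Lemma \ref{pair}, there are thus $t_n$ with $g\cdot t_n\to h$ and $d(g\cdot t_n)\to0$. This proves density.

\smallskip
{\it The phase.} The map $x_*:\Sigma M\to\mathcal S^1$ has a closed graph, so it is continuous. By (b), the formula
\[
G(u,g)=g_p(0,m(u),0)+\frac{u_{xxx}(x_*(u))}{u_{xx}(x_*(u))}
\]
defines a continuous, shift invariant function on $\Sigma M$. Apply the implicit function theorem to $u_x(t,x_*(u(t)))=0$. Since $u_{xt}=u_{xxx}+g_pu_{xx}+g_uu_x$, we get
\begin{equation}\label{speed}
\frac{d}{dt}x_*(u(t))=-G(\Pi^t(u,g)).
\end{equation}

For $g\in Y_0$, let $u_g$ be the unique element of $(\Sigma M)_g$ with $x_*(u_g)=0$. Uniqueness and the compactness of $\Sigma M$ make $g\mapsto u_g$ continuous on $Y_0$. Put $c^g(t)=-x_*(\varphi(t,\cdot;u_g,g))$. Then \eqref{wave} holds, and
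\begin{equation}\label{cdot}
\dot c^g(t)=G(\Pi^t(u_g,g))=G(u_{g\cdot t},g\cdot t).
\end{equation}
The required conjugacy is $(u,g)\mapsto(-x_*(u),g)$, with inverse $(c,g)\mapsto(\sigma_cu_g,g)$.

\smallskip
{\it Almost automorphy.} Let $g\in Y_0$. Any real sequence has a subsequence $(t_n)$ for which $\Pi^{t_n}(u_g,g)$ converges, say to $(v,h)$. Then $\dot c^g(t+t_n)\to G(\Pi^t(v,h))$ for each $t$. Since $h\cdot(-t_n)\to g$, all limit points of $\Pi^{t-t_n}(v,h)$ lie in the fiber of $\Sigma M$ over $g\cdot t$. On that fiber $G$ equals $\dot c^g(t)$. Hence $G(\Pi^{t-t_n}(v,h))\to\dot c^g(t)$.
\end{proof}

\section{Almost Periodically Forced Circle Flows}

We keep $M$, $N$ and $Y_0$ from Section 3.

\begin{theorem}\label{ap}
If $\dim V^c(\omega)=1$, then $Y_0=H(f)$ and every $\dot c^g$ is almost periodic.
\end{theorem}

We shall take limits of normalized differences of solutions. The first of three lemmas supplies the bound needed for this.

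\begin{lemma}\label{back}
There is $C_0>0$ such that, for all $(u,v,g)\in(\Sigma M)^{(2)}$, the difference $w(t)=v(t)-u(t)$ satisfies
\begin{equation}\label{growth}
\|w(t)\|_2\le C_0e^{C_0|t-s|}\|w(s)\|_2\qquad\text{for all }s,t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_0(t)$ be the mean of $A(t,\cdot)$ in \eqref{lin}. The function $\rho(t,x)=\frac12\int_0^x(A(t,x')-A_0(t))\,dx'$ is periodic in $x$, and $y=e^\rho w$ solves
\[
y_t=y_{xx}+A_0(t)y_x+qy,\qquad q=B+\rho_t+\rho_x^2-\rho_{xx}-A\rho_x.
\]
Both $\rho$ and $q$ are bounded independently of $(u,v,g)$. Fix an integer $k\ge1$ with $|q|\le k$.

Let $P$ be the orthogonal projection of $L^2(S^1)$ onto the Fourier modes of order at most $k$, and let $Q=I-P$. The operator $A_0(t)\partial_x$ is skew-symmetric and commutes with $P$. Also $\|Qy-Py\|_2=\|y\|_2$. Hence $D=\|Qy\|_2^2-\|Py\|_2^2$ satisfies
\[
\tfrac12\dot D\le-(k+1)^2\|Qy\|_2^2+k^2\|Py\|_2^2+k\|y\|_2^2\le-(k^2+k)D.
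\]
As $D$ is bounded on $\R$, integrating from $-\infty$ gives $D\le0$. Therefore $\|Py\|_2\le\|y\|_2\le2\|Py\|_2$, and
\[
\Big|\frac12\frac{d}{dt}\|Py\|_2^2\Big|\le k^2\|Py\|_2^2+k\|y\|_2\|Py\|_2\le(k^2+2k)\|Py\|_2^2.
\]
Gronwall's inequality, in both time directions, yields \eqref{growth}.
\end{proof}

Call a solution of \eqref{lin}, associated with a point of $(\Sigma M)^{(2)}$, {\it tame} if it has type $N$ and satisfies \eqref{growth}. Time translates and nonzero multiples of tame solutions are tame. By Lemmas \ref{const} and \ref{back}, every nonzero difference $v(t)-u(t)$ is tame. So is $u_x(t)$, which inherits \eqref{growth} from its difference quotients.

\begin{lemma}\label{compact}
\begin{itemize}
\item[\rm(i)] Let $w_n$ be tame solutions associated with $(u_n,v_n,g_n)\to(u,v,g)$, and let $\|w_n(0)\|=1$. Then a subsequence converges in $X$, for every $t$, to a tame solution associated with $(u,v,g)$.
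\item[\rm(ii)] There is $\delta>0$ such that, if $w$ is tame, $\psi\in X$ and $\|\psi-w(t)\|\le\delta\|w(t)\|$ for some $t$, then $\psi\in\Z_N$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{growth}, \eqref{smooth} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{1,2}_{\rm loc}(\R\times S^1)$. The limit $w$ solves the limiting equation, satisfies \eqref{growth}, and has $\|w(0)\|=1$. It has type $N$ by Lemma \ref{type}(ii). This proves (i). It follows that the vectors $w(t)/\|w(t)\|$, with $w$ tame and $t\in\R$, form a compact subset of the open set $\Z_N\cap X$ in $X$. This gives (ii).
\end{proof}

\begin{lemma}\label{both}
Suppose that $\dim V^c=1$ and $Y_0\ne H(f)$. Then the variational equation along any $\omega\in M$ has tame solutions $\xi$ and $\eta$ with $\xi=\xi^s$ and $\eta=\eta^u$.
\end{lemma}

\begin{proof}
Take $(u,v,g)\in M^{(2)}$ with $v\notin\Sigma u$. The function
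\[
r(t)=\min_a\|\sigma_av(t)-u(t)\|
\]
is continuous and positive. Lemma \ref{pair}, applied to minimal subsets of the two limit sets of $(u,v,g)$, shows that $\liminf r(t)=0$ both as $t\to+\infty$ and as $t\to-\infty$.

Let $t_n$ minimize $r$ on $[0,n]$. Then $r_n:=r(t_n)\to0$ and $t_n\to+\infty$. Choose $a_n$ with $\|\sigma_{a_n}v(t_n)-u(t_n)\|=r_n$. Along a subsequence, $\Pi^{t_n}(u,g)$ and $\Pi^{t_n}(\sigma_{a_n}v,g)$ have a common limit $\bar\omega=(\bar u,\bar g)\in M$. By Lemma \ref{compact}(i) we may also assume that
\[
\frac{\sigma_{a_n}v(t_n+t)-u(t_n+t)}{r_n}\to w(t),
\]
where $w$ is a tame solution of the variational equation along $\bar\omega$.

Since $\bar u_x$ spans the center space, $w^c=\lambda\bar u_x$ for a constant $\lambda$. We remove this component by adjusting the shift. Fix $t\le0$. For large $n$ we have $t_n+t\in[0,n]$, so
\[
1\le\frac{r(t_n+t)}{r_n}\le\frac{\|\sigma_{a_n-\lambda r_n}v(t_n+t)-u(t_n+t)\|}{r_n}\longrightarrow\|w(t)-\lambda\bar u_x(t)\|.
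\]
To justify the limit, note that $\phi_n=\sigma_{a_n}v(t_n+t)$ tends to $\bar u(t)$ in $C^3$. Hence $(\sigma_{-\lambda r_n}\phi_n-\phi_n)/r_n\to-\lambda\bar u_x(t)$ in $C^2$, and so in $X$.

Thus $\|w^s(t)+w^u(t)\|\ge1$ for all $t\le0$, and \eqref{rates} forces $w^s\not\equiv0$. As $t\to-\infty$, therefore, $\|w^s(t)\|\to\infty$ while $w^c(t)$ and $w^u(t)$ stay bounded. By minimality there are $s_n\to-\infty$ with $\bar\omega\cdot s_n\to\omega$. By Lemma \ref{compact}(i), a subsequence of $w(s_n+\cdot)/\|w(s_n)\|$ converges to a tame solution $\xi$ along $\omega$. The continuity of the projections gives $\xi^c=\xi^u=0$.

To obtain $\eta$, let $t_n$ minimize $r$ on $[-n,0]$ instead. The resulting $w$ satisfies $\|w^s(t)+w^u(t)\|\ge1$ for all $t\ge0$, so $w^u\not\equiv0$. Now take $s_n\to+\infty$ in the last step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ap}]
Suppose that $Y_0\ne H(f)$. Fix $\omega=(u,g)\in M$ and take $\xi,\eta$ from Lemma \ref{both}. The solutions $\xi$, $u_x$, $\eta$ lie in different summands of the splitting, so they are linearly independent. Hence some nonzero solution
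\[
\zeta=\lambda_1\xi+\lambda_2u_x+\lambda_3\eta
\]
satisfies the two linear conditions $\zeta(0,0)=\zeta_x(0,0)=0$.

Since $M$ is compact and inhomogeneous, $\|u_x(t)\|$ stays between two positive constants. By \eqref{rates}, the last nonzero term of $\zeta$ dominates as $t\to+\infty$, in the sense that the ratios of the other norms to its norm tend to zero. Likewise, the first nonzero term dominates as $t\to-\infty$. Each nonzero term is tame, so Lemma \ref{compact}(ii) gives $\zeta(t)\in\Z_N$ for all large $|t|$. By Lemma \ref{type}(i), $\zeta$ has type $N$. This is impossible, because $\zeta(0)$ has a multiple zero.

Hence $Y_0=H(f)$. The function $g\mapsto G(u_g,g)$ is now continuous on all of $H(f)$, and \eqref{cdot} shows that $\dot c^g$ is almost periodic.
\end{proof}

\section{Minimal Sets That Cover the Hull}

A minimal set $M$ is an {\it almost $1$-cover} of $H(f)$ if some fiber $M_g$ is a single point, and a {\it $1$-cover} if every fiber is. The arguments above also yield the following parts of \cite[Theorems 4.1 and 4.2]{SWZ}.

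\begin{corollary}
Let $M$ be any minimal set.
\begin{itemize}
\item[\rm(1)] If $M$ is spatially homogeneous, then it is an almost $1$-cover and is conjugate to a minimal flow in $\R\times H(f)$.
\item[\rm(2)] If $\dim V^c=0$, then $M$ is spatially homogeneous and is a $1$-cover.
\item[\rm(3)] If $f(t,u,-p)=f(t,u,p)$ and $M$ is spatially inhomogeneous, then $M$ is an almost $1$-cover. It is a $1$-cover if $\dim V^c=1$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) The conjugacy is $(u,g)\mapsto(m(u),g)$. Lemma \ref{pair} did not use inhomogeneity, and property (a) is now trivial. So the first step in the proof of Theorem \ref{aa} applies, with $\Sigma u=\{u\}$.

(2) By Section \ref{split}, $u_x=0$ on $M$. Nonzero differences therefore have type $0$, and the proofs of Lemmas \ref{back}--\ref{both} apply with $N=0$ and $\lambda=0$. If some fiber had two points, they would give nonzero vectors $\xi(0)\in V^s(\omega)$ and $\eta(0)\in V^u(\omega)$. Both are limits of constant functions, hence proportional, which is absurd.

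(3) Let $(u,g)\in M$, let $x_0$ be a maximum point of $u$, and put $(R\psi)(x)=\psi(2x_0-x)$. The reflection $R$ commutes with the semiflow, so $Ru(t)-u(t)$ solves \eqref{lin} with $K=M\cup RM$. At $t=0$ it has a multiple zero at $x_0$, so it vanishes by Lemma \ref{type}(iii). Thus $u_{xxx}(x_0)=0$. Since also $g_p(0,\cdot,0)=0$, we get $G=0$ on $M$. By \eqref{speed} and minimality, $x_*$ is constant on $M$. Hence $M_g$ is a single point for every $g\in Y_0$, and Theorems \ref{aa} and \ref{ap} give the claims.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} S. Angenent, The Morse--Smale property for a semilinear parabolic equation, J. Differential Equations 62 (1986), 427--442.

\bibitem{A2} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{CZZ} X. Cheng, Y. Zhang and D. Zhou, Statistical behavior of systems with nested invariant cones, arXiv:2609.14354.

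\bibitem{CL} S.-N. Chow and H. Leiva, Dynamical spectrum for time dependent linear systems in Banach spaces, Japan J. Indust. Appl. Math. 11 (1994), 379--415.

\bibitem{CLM} S.-N. Chow, K. Lu and J. Mallet-Paret, Floquet bundles for scalar parabolic equations, Arch. Rational Mech. Anal. 129 (1995), 245--304.

\bibitem{H2} D. Henry, Some infinite-dimensional Morse--Smale systems defined by parabolic partial differential equations, J. Differential Equations 59 (1985), 165--205.

\bibitem{KZ} A. Kostianko and S. Zelik, Inertial manifolds for 1D reaction-diffusion-advection systems. Part II: periodic boundary conditions, Commun. Pure Appl. Anal. 17 (2018), 285--317.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

\bibitem{MS} J. Mallet-Paret and G. R. Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, J. Amer. Math. Soc. 1 (1988), 805--866.

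\bibitem{Mas} P. Massatt, The convergence of scalar parabolic equations with convection to periodic solutions, preprint, 1986.

\bibitem{Mat} H. Matano, Asymptotic behavior of solutions of semilinear heat equations on $S^1$, in Nonlinear Diffusion Equations and Their Equilibrium States II, Springer, 1988, 139--162.

\bibitem{R} A. V. Romanov, Finite-dimensional limiting dynamics for dissipative parabolic equations, Sb. Math. 191 (2000), 415--429.

\bibitem{SS} R. J. Sacker and G. R. Sell, Dichotomies for linear evolutionary equations in Banach spaces, J. Differential Equations 113 (1994), 17--67.

\bibitem{SF} B. Sandstede and B. Fiedler, Dynamics of periodically forced parabolic equations on the circle, Ergodic Theory Dynam. Systems 12 (1992), 559--571.

\bibitem{SWZ} W. Shen, Y. Wang and D. Zhou, Almost automorphically and almost periodically forced circle flows of almost periodic parabolic equations on $S^1$, J. Dynam. Differential Equations, doi:10.1007/s10884-019-09786-7; arXiv:1507.01709.

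\bibitem{SWZ2} W. Shen, Y. Wang and D. Zhou, Long-time behavior of almost periodically forced parabolic equations on the circle, J. Differential Equations 266 (2019), 1377--1413; see also arXiv:1701.07131.

\bibitem{SWZ3} W. Shen, Y. Wang and D. Zhou, Almost automorphically forced flows on $S^1$ or $\R$ in one-dimensional almost periodic semilinear heat equations, arXiv:2007.05532.

\bibitem{SY1} W. Shen and Y. Yi, Asymptotic almost periodicity of scalar parabolic equations with almost periodic time dependence, J. Differential Equations 122 (1995), 373--397.

\bibitem{SY2} W. Shen and Y. Yi, On minimal sets of scalar parabolic equations with skew-product structures, Trans. Amer. Math. Soc. 347 (1995), 4413--4431.

\bibitem{SY3} W. Shen and Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows, Mem. Amer. Math. Soc. 136 (1998), no. 647.

\end{thebibliography}

\end{document}
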